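\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{rem}{Remark}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{applemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\bar\partial}

\title{Berezin-Li-Yau inequalities for Laplacians on complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We prove that the Berezin-Li-Yau inequality holds, with the semiclassical constant, on every open set of finite volume in a complex submanifold of $\mathbb C^N$ of complex dimension at most three. For submanifolds of the complex projective space the same is true up to a shift which depends only on the dimension. This establishes on these manifolds the averaged form of the generalized P\'olya conjecture of Cheng and Yang. For projective curves we also find the optimal shift, outside an initial part of the spectrum, and a projective line then gives equality for infinitely many indices. The proofs rest on a third sum rule which, added to the two classical ones, lowers from two to one the Riesz exponent that they can reach.

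\vspace{11pt}
\noindent{\bf Keywords:} eigenvalues; Berezin-Li-Yau inequality; P\'olya's conjecture; Riesz-means; sum rules; complex submanifolds; projective varieties; minimal surfaces.

\vspace{6pt}
\noindent{\bf 2020 Mathematics Subject Classification:} 58J50, 35P15, 53C42, 53C55.

\section{Introduction}

According to Weyl's law, the Dirichlet eigenvalues $\lambda_k(\Omega)$ of a bounded open set $\Omega\subset\mathbb R^d$ are asymptotic to
\begin{equation}\label{weylterm}
\mathcal W_k(\Omega)=\frac{4\pi^2}{\omega_d^{2/d}}\left(\frac{k}{|\Omega|}\right)^{2/d},
\end{equation}
where $\omega_d$ is the volume of the unit ball. P\'olya \cite{Po} conjectured in 1954 that $\lambda_k(\Omega)\geq\mathcal W_k(\Omega)$ for every $k$. He proved this for tiling domains \cite{Po2}. More recently it has been obtained for balls by Filonov, Levitin, Polterovich and Sher \cite{FLPS}, and for simply connected planar domains by Tang and Wang \cite{TW}. For every domain one has the averaged inequality of Berezin \cite{Be} and Li and Yau \cite{LY}, which is the case $c=0$ of
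\begin{equation}\label{bly}
\frac1k\sum_{j=1}^k\lambda_j(\Omega)+c\geq\frac{d}{d+2}\,\mathcal W_k(\Omega)\qquad\forall k\geq1.
\end{equation}
In terms of the Riesz-means $R_\gamma(z)=\sum_j(z-\lambda_j(\Omega))_+^\gamma$, inequality \eqref{bly} reads
\begin{equation}\label{berezin}
R_1(z)\leq L^{class}_{1,d}|\Omega|(z+c)^{1+\frac d2}\qquad\forall z\geq0.
\end{equation}
The coefficients on the right-hand sides are those of Weyl's law and cannot be improved.

The classical proof of \eqref{bly} uses the Fourier transform, and it carries over to manifolds with a transitive group of isometries. This is the setting of Strichartz \cite{St} and of Ilyin and Laptev \cite{IL}. On the sphere $\mathbb S^d$, Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS} obtained \eqref{bly} with the asymptotically optimal shift $c=d(2d-1)/12$. They also point out the lack of sharp bounds of this kind on general manifolds.

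Without symmetries, the main tool is given by the sum rules of Harrell and Stubbe \cite{HS1}, extended to submanifolds in \cite{CC,EHI}. Suppose that $M^d$ is isometrically immersed in a Euclidean space with mean curvature vector $h$ (the trace of the second fundamental form), and let $\eta=\frac14\sup|h|^2$. The sum rules give the Weyl-sharp bound for the \emph{second} Riesz-mean, with shift $\eta$ (see \cite{HH,HS2} and \cite[Section 7]{BLPS}). For eigenvalue averages they lose a constant: Cheng and Yang \cite{CY} proved
\begin{equation}\label{cy}
\frac1k\sum_{j=1}^k\lambda_j(\Omega)+\eta\geq\frac{d}{\sqrt{(d+2)(d+4)}}\,\mathcal W_k(\Omega).
\end{equation}
Earlier non-sharp bounds come from heat kernel comparison, see Cheng, Li and Yau \cite{CLY} for minimal submanifolds and Li and Tian \cite{LT} for projective varieties. As part of their generalized P\'olya conjecture, Cheng and Yang proposed that \eqref{bly} holds on Riemannian manifolds, and with $c=0$ on minimal submanifolds of Euclidean space \cite[Formula (1.11)]{CY}.

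Our first aim is to prove this conjecture for complex submanifolds of complex dimension $m\leq3$. In $\mathbb C^N$ we show that \eqref{bly} holds with $c=0$ (Theorem \ref{thm:CN}). In the projective space $\mathbb P^N(\mathbb C)$ it holds with $c=2m(m+1)$, which is the shift $\eta$ of \eqref{cy} (Theorem \ref{thm:PN}). No assumption is made on the curvature, the topology, the codimension or the boundary, although these manifolds have in general no symmetries and no uniform lower curvature bound. In particular, every smooth projective curve, surface or threefold of degree $D$ satisfies
\[
\frac1k\sum_{j=1}^k\lambda_j\geq\frac{4m}{m+1}\left(\frac{(m!)^2k}{D}\right)^{1/m}-2m(m+1)\qquad\forall k\geq1.
\]
Another consequence is the Berezin-Li-Yau inequality on all simply connected minimal surfaces (Corollary \ref{cor:min}).

Our second aim is to find the best shift for curves. We show that $c=4$ can be replaced by $c=2$ as soon as $\lambda_{k+1}\geq8$ (Theorem \ref{thm:curves}). For a projective line equality then holds whenever $k$ is a perfect square, so both terms of the bound are optimal. It follows that the sharp upper bound for $R_1$ on $\mathbb S^2$, known from \cite{St,IL} (see also \cite[Proposition 3.1.1]{BLPS}), persists for $z\geq2$ on every branched cover of the sphere, after multiplication by the degree (Corollary \ref{cor:cover}).

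As for the method, our starting point is a recent note of Speciel \cite{Sp} on Euclidean planar domains, related to the trace formula of Berger and Shaw \cite{BS}. He shows that a certain weighted sum of the matrix elements of the coordinates is non-negative for each eigenfunction. He then adds these sums, uses the cancellations known from the theory of sum rules, and computes the total by Weyl's law. Among other things, this gives a new proof of \eqref{bly} in $\mathbb R^2$. We borrow this scheme. What we add is a choice of weights which works up to real dimension six, the reduction of their positivity to a geometric inequality between the tangential divergence and the gradient of a vector field (Theorem \ref{thm:crit}), and the proof of that inequality on complex submanifolds.

Our results are partial in two respects. They concern averages and do not give P\'olya's inequality for single eigenvalues. Moreover, we do not prove the conjecture of Cheng and Yang in complex dimension $m\geq4$, nor for arbitrary minimal submanifolds. For the latter we only obtain a shift depending on the Ricci curvature (Proposition \ref{prop:ric}).

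The paper is organized as follows. Section \ref{sec:pre} fixes the notation. In Section \ref{sec:sum} we derive the sum rules and the general criterion. Sections \ref{sec:CN} and \ref{sec:PN} treat submanifolds of $\mathbb C^N$ and of $\mathbb P^N(\mathbb C)$, respectively. An elementary inequality is postponed to Appendix \ref{app}.

\section{Preliminaries and notation}\label{sec:pre}

Let $M^d$ be a Riemannian manifold without boundary, not necessarily complete or connected, and let $\Omega\subset M$ be a non-empty open set of finite volume $|\Omega|$. We set
\[
\lambda_k(\Omega)=\inf_{\substack{E\subset C_c^\infty(\Omega)\\ \dim E=k}}\ \max_{u\in E\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2},\qquad k\geq1 .
\]
These are the Dirichlet eigenvalues whenever they tend to infinity, which is part of the conclusion of our theorems. If $\Omega=M$ is closed, they are the eigenvalues of the closed problem and $\lambda_1=0$. We write $\|\cdot\|$ for the $L^2$ norm and
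\[
L^{class}_{\gamma,d}=(4\pi)^{-d/2}\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+1+d/2)},\qquad\text{so that}\qquad \mathcal W_k(\Omega)=\left(\frac{k}{L^{class}_{0,d}|\Omega|}\right)^{2/d}.
\]

We call $\Omega$ \emph{regular} if it is relatively compact and has smooth, possibly empty, boundary. In that case Weyl's law holds in the form
\begin{equation}\label{weyl}
R_\gamma(z)=L^{class}_{\gamma,d}|\Omega|z^{\gamma+\frac d2}+o(z^{\gamma+\frac d2})\qquad\text{as }z\to+\infty,
\end{equation}
for all $\gamma\geq0$, where $R_0(z)=\#\{j:\lambda_j\leq z\}$.

It is enough to prove \eqref{bly} for regular sets. Indeed, given $k$ and $\varepsilon>0$, the supports of finitely many test functions lie in a regular set $\Omega'\subset\Omega$. We can therefore arrange that $\lambda_j(\Omega')\leq\lambda_j(\Omega)+\varepsilon$ for $j\leq k$, while $|\Omega'|\leq|\Omega|$ and $\lambda_j(\Omega')\geq\lambda_j(\Omega)$ for all $j$.

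To pass from \eqref{bly} to \eqref{berezin} at a given $z$, only the index $k=\#\{j:\lambda_j<z\}$ is needed. If $k\geq1$, then
\begin{equation}\label{legendre}
R_1(z)=kz-\sum_{j=1}^k\lambda_j\leq k(z+c)-\frac{d}{d+2}\,k\,\mathcal W_k(\Omega)\leq L^{class}_{1,d}|\Omega|(z+c)^{1+\frac d2},
\end{equation}
where the last step follows by maximizing over real $k\geq0$.

Suppose now that $M$ is K\"ahler, of complex dimension $m=d/2$ and with complex structure $J$. Given a local orthonormal frame $E_1,JE_1,\dots,E_m,JE_m$, we denote by $\partial_a$ and $\db_a$ the covariant derivatives along $\frac12(E_a-iJE_a)$ and $\frac12(E_a+iJE_a)$. The indices $a,b,b'$ always run from $1$ to $m$. For functions,
\[
\nabla f\cdot\nabla g=2\sum_a(\partial_af\,\db_ag+\db_af\,\partial_ag),\qquad \Delta f=4\sum_a\db_a\partial_af .
\]
A compactly supported $(1,0)$-form $\alpha$ satisfies $\int_M\sum_a\db_a\alpha_a=0$, which allows us to integrate by parts. It also satisfies
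\begin{equation}\label{kahler}
\int_M\Big|\sum_a\db_a\alpha_a\Big|^2\leq\int_M\sum_{a,b}|\db_a\alpha_b|^2 .
\end{equation}
This is the inequality $\|\partial^*\alpha\|\leq\|\db\alpha\|$. It holds because the $\partial$- and $\db$-Laplacians of a K\"ahler manifold coincide \cite[Chapter 0, \S7]{GH} and $\db^*\alpha=0$, so that $\|\db\alpha\|^2=\|\partial\alpha\|^2+\|\partial^*\alpha\|^2$.

\section{Sum rules for Laplacian eigenvalues on immersed manifolds}\label{sec:sum}

Throughout this section $X:M^d\to\mathbb R^n$ is an isometric immersion, $h=\Delta X$, and $\eta=\frac14\sup_M|h|^2$ is assumed to be finite. For $v:M\to\mathbb R^n$ we define
\begin{equation}\label{T}
\mathcal Tv=\sum_{i=1}^n\nabla X_i\cdot\nabla v_i+\frac12\,h\cdot v .
\end{equation}
When $M$ is minimal, $\mathcal Tv$ is the tangential divergence of $v$.

\subsection{Three sum rules}

Let $\Omega$ be regular and let $\{u_j\}_{j\geq1}$ be an orthonormal basis of real eigenfunctions. We set
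\[
w_{jl}=(\lambda_l-\lambda_j)\left|\int_\Omega Xu_ju_l\right|^2 .
\]
Thus $w_{lj}=-w_{jl}$, and $w_{jl}\geq0$ for $j<l$. The first two identities below are well known \cite{HS1,EHI}, and we include their short proof.

\begin{lemma}\label{lem:rules}
For every $j\geq1$, and every $s$ with $\lambda_1+s>0$,
\begin{align}
&\sum_lw_{jl}=d,\label{S1}\\
&\sum_l(\lambda_l-\lambda_j)w_{jl}=4\lambda_j+\int_\Omega|h|^2u_j^2\leq4(\lambda_j+\eta),\label{S2}\\
&\sum_l\frac{\lambda_l-\lambda_j}{\lambda_l+s}\,w_{jl}=4\sup_{v}\frac{\left(\int_\Omega u_j\,\mathcal Tv\right)^2}{\|\nabla v\|^2+s\|v\|^2},\label{S3}
\end{align}
where the supremum is over all non-zero $v\in C_c^\infty(\Omega;\mathbb R^n)$. The three series converge absolutely.
\end{lemma}

\begin{proof}
Let $f_j=dX(\nabla u_j)+\frac12hu_j$. The components of $Xu_j$ belong to the domain of the Dirichlet Laplacian, and $(-\Delta-\lambda_j)(Xu_j)=-2f_j$. Hence
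\[
\int_\Omega f_ju_l=-\frac12(\lambda_l-\lambda_j)\int_\Omega Xu_ju_l .
\]
By Parseval's identity, the left-hand side of \eqref{S1} equals
\[
-2\int_\Omega f_j\cdot Xu_j=-\sum_i\int_\Omega X_i\dv(u_j^2\nabla X_i)=\int_\Omega u_j^2\sum_i|\nabla X_i|^2=d,
\]
and the left-hand side of \eqref{S2} equals $4\|f_j\|^2$. Since $dX$ is an isometry and $h$ is normal, this gives \eqref{S2}.

The left-hand side of \eqref{S3} equals $4\sum_l(\lambda_l+s)^{-1}|\int_\Omega f_ju_l|^2$. This is four times the squared norm of the functional $v\mapsto\int_\Omega f_j\cdot v$ on $H_0^1(\Omega;\mathbb R^n)$, endowed with the form $\|\nabla v\|^2+s\|v\|^2$. An integration by parts gives $\int_\Omega f_j\cdot v=-\int_\Omega u_j\mathcal Tv$, and \eqref{S3} follows. In each series only finitely many terms are negative.
\end{proof}

\subsection{From the sum rules to the first Riesz-mean}

For $s\geq0$, and for indices $j$ with $\lambda_j+s>0$, we define
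\begin{equation}\label{aj}
a_j(s)=\sum_lw_{jl}\left(\frac{\lambda_j+\lambda_l}{2}+s\right)^{-d/2}.
\end{equation}
The next proposition holds in every dimension.

\begin{prop}\label{prop:flux}
Let $\Omega$ be regular, $s\geq0$, $k\geq1$, and $\lambda_{k+1}+s>0$. If $a_j(s)\geq0$ for all $j>k$, then
\[
\frac1k\sum_{j=1}^k\lambda_j+\frac{ds+2\eta}{d+2}\geq\frac{d}{d+2}\,\mathcal W_k(\Omega).
\]
\end{prop}

\begin{proof}
For $p\geq k$ let
\[
\Phi_p=\sum_{j\leq p<l}w_{jl}\left(\frac{\lambda_j+\lambda_l}{2}+s\right)^{-d/2}.
\]
Since $w_{jl}$ is antisymmetric, $\Phi_p-\Phi_{p-1}=a_p(s)\geq0$ for $p>k$. We shall bound $\Phi_k$ from below and the limit of $\Phi_p$ from above.

In a sum over $j\leq p$ and all $l$, of $w_{jl}$ times a symmetric function of $(\lambda_j,\lambda_l)$, the terms with $l\leq p$ cancel. Writing $\lambda_j+\lambda_l=2\lambda_j+(\lambda_l-\lambda_j)$, we therefore get from \eqref{S1} and \eqref{S2}
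\begin{equation}\label{mass}
\sum_{j\leq p<l}w_{jl}=dp,\qquad\sum_{j\leq p<l}w_{jl}\,\frac{\lambda_j+\lambda_l}{2}\leq(d+2)\sum_{j=1}^p\lambda_j+2\eta p .
\end{equation}
The weights in these sums are non-negative, and $t\mapsto t^{-d/2}$ is convex and decreasing. By Jensen's inequality,
\begin{equation}\label{lower}
\Phi_k\geq dk\left(\frac{d+2}{d}\cdot\frac1k\sum_{j=1}^k\lambda_j+\frac{2\eta}{d}+s\right)^{-d/2}.
\end{equation}

For the upper bound we consider, for $t>0$,
\[
Y(t)=\sum_{\lambda_j\leq t<\lambda_l}w_{jl}(t-\lambda_j)(\lambda_l-t).
\]
The same cancellation, together with $\lambda_l-t=(\lambda_l-\lambda_j)-(t-\lambda_j)$, gives
\[
0\leq Y(t)\leq\sum_{\lambda_j\leq t}(t-\lambda_j)\big(4\lambda_j+4\eta-d(t-\lambda_j)\big)=4(t+\eta)R_1(t)-(d+4)R_2(t).
\]
Since $4L^{class}_{1,d}=(d+4)L^{class}_{2,d}$, Weyl's law \eqref{weyl} implies $Y(t)=o(t^{2+d/2})$.

Fix $0<\varepsilon<1/2$, let $z$ be large and let $p=R_0(z)$. We split the pairs $j\leq p<l$ into two groups. The pairs with $\lambda_j\leq(1-2\varepsilon)z$ have total weight at most
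\[
(\varepsilon z)^{-2}\,Y\big((1-\varepsilon)z\big)=o(z^{d/2}),
\]
and they satisfy $\lambda_j+\lambda_l\geq z$. The other pairs have total weight at most $dR_0(z)$ by \eqref{mass}, and they satisfy $\lambda_j+\lambda_l\geq2(1-\varepsilon)z$. Hence
\[
\Phi_k\leq\Phi_p\leq d\,R_0(z)\big((1-\varepsilon)z\big)^{-d/2}+o(1).
\]
Letting $z\to+\infty$ and then $\varepsilon\to0$, we obtain $\Phi_k\leq d\,L^{class}_{0,d}|\Omega|$. Comparison with \eqref{lower} concludes the proof.
\end{proof}

The sign of $a_j(s)$ is controlled by the third sum rule. This leads to the following criterion.

\begin{thm}\label{thm:crit}
Let $d\leq6$ and $s\geq\eta$, and suppose that
\begin{equation}\label{korn}
\|\mathcal Tv\|^2\leq\|\nabla v\|^2+s\|v\|^2\qquad\forall v\in C_c^\infty(M;\mathbb R^n).
\end{equation}
Then \eqref{bly} and \eqref{berezin} hold for every open set $\Omega\subset M$ of finite volume, with
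\[
c=\frac{ds+2\eta}{d+2}.
\]
\end{thm}

\begin{proof}
We may assume that $\Omega$ is regular. Let $x_j=\lambda_j+s$. By \eqref{S1} the left-hand side of \eqref{S2} is positive, so $x_j>0$ for all $j$. From \eqref{S2}, \eqref{S3}, \eqref{korn} and the Cauchy-Schwarz inequality we get
\begin{equation}\label{two}
\sum_l\frac{x_l-x_j}{x_j}\,w_{jl}\leq4,\qquad\sum_l\frac{x_l-x_j}{x_l}\,w_{jl}\leq4 .
\end{equation}
Let
\[
\kappa=\frac{d(d+2)}{32},\qquad\kappa'=\frac d4-\kappa=\frac{d(6-d)}{32}\geq0 .
\]
We apply Lemma \ref{lem:elem} with $t=x_l/x_j$. Since $w_{jl}$ is either zero or has the sign of $t-1$, it gives
\[
w_{jl}\left(\frac{x_j+x_l}{2x_j}\right)^{-d/2}\geq w_{jl}\left(1-\kappa'\,\frac{x_l-x_j}{x_j}-\kappa\,\frac{x_l-x_j}{x_l}\right).
\]
Summing over $l$ and using \eqref{S1} and \eqref{two}, we find
\[
x_j^{d/2}a_j(s)\geq d-4\kappa'-4\kappa=0 .
\]
The theorem now follows from Proposition \ref{prop:flux} and \eqref{legendre}.
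\end{proof}

\begin{rem}
For a minimal immersion the pointwise inequality $(\mathcal Tv)^2\leq d\,|\nabla v|^2$ is trivial. The point of \eqref{korn} is that the constant must be exactly one, and this requires an integration by parts. The restriction $d\leq6$ is used only for the sign of $\kappa'$ and in Lemma \ref{lem:elem}. The proofs of \eqref{korn} given below are valid in every dimension.
\end{rem}

\section{The complex Euclidean space $\mathbb C^N$}\label{sec:CN}

\subsection{Complex submanifolds}

\begin{thm}\label{thm:CN}
Let $M$ be a complex manifold of dimension $m\leq3$, endowed with the metric induced by a holomorphic immersion $F:M\to\mathbb C^N$, and let $d=2m$. Then for every open set $\Omega\subset M$ of finite volume and all $k\geq1$, $z\geq0$,
\[
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\geq\frac{d}{d+2}\,\mathcal W_k(\Omega),\qquad R_1(z)\leq L^{class}_{1,d}|\Omega|z^{1+\frac d2}.
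\]
\end{thm}

\begin{proof}
We take $X=F$, with values in $\mathbb C^N=\mathbb R^{2N}$. The induced metric is K\"ahler and $h=\Delta F=0$. By Theorem \ref{thm:crit}, it suffices to prove \eqref{korn} with $s=0$.

Given $v\in C_c^\infty(M;\mathbb C^N)$, consider the $(1,0)$-form $\alpha=\sum_i\overline{v_i}\,dF_i$. Since $F$ is holomorphic,
\[
\db_a\alpha_b=\sum_i\overline{\partial_av_i}\,\partial_bF_i,\qquad\mathcal Tv=2\re\sum_a\db_a\alpha_a .
\]
The vectors $\partial_1F,\dots,\partial_mF$ are orthonormal in $\mathbb C^N$, so $\sum_b|\db_a\alpha_b|^2\leq|\partial_av|^2$. By \eqref{kahler} and an integration by parts,
\[
\|\mathcal Tv\|^2\leq4\int_M\sum_{a,b}|\db_a\alpha_b|^2\leq4\int_M\sum_a|\partial_av|^2=-\int_M\overline v\cdot\Delta v=\|\nabla v\|^2 .\qedhere
\]
\end{proof}

\begin{rem}
No step of the proof uses that $N$ is finite, so $\mathbb C^N$ may be replaced by $\ell^2$. The K\"ahler potential $-\log(1-|\zeta|^2)=\sum_{p\geq1}|\zeta|^{2p}/p$ of the complex hyperbolic space is the squared norm of a holomorphic map into $\ell^2$ (see Calabi \cite{Ca}). Hence Theorem \ref{thm:CN} also holds for complex submanifolds, of dimension at most three, of products of complex hyperbolic and complex Euclidean spaces.
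\end{rem}

\subsection{Minimal submanifolds}

\begin{cor}\label{cor:min}
Let $X:M^2\to\mathbb R^n$ be a minimal immersion of an oriented surface, and suppose that the closed form $*dX$ is exact. This is the case if $M$ is simply connected. Then for every open set $\Omega\subset M$ of finite area and all $k\geq1$,
\[
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\geq\frac{2\pi k}{|\Omega|}.
\]
\end{cor}

\begin{proof}
By assumption the harmonic conjugate $X^*$ is single-valued. The map $F=(X+iX^*)/\sqrt2$ is a holomorphic isometric immersion into $\mathbb C^n$, and Theorem \ref{thm:CN} applies.
\end{proof}

For other minimal submanifolds we can only prove the following weaker statement.

\begin{prop}\label{prop:ric}
Let $M^d$, $d\leq6$, be minimally immersed in $\mathbb R^n$, with $\operatorname{Ric}\geq-K$. Then \eqref{bly} and \eqref{berezin} hold with $c=2dK/(d+2)$ for every open set $\Omega\subset M$ of finite volume.
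\end{prop}

\begin{proof}
We verify \eqref{korn} with $s=2K$. Let $A$ be the second fundamental form and $E_1,\dots,E_d$ a local orthonormal frame. Write $v=V+\nu$, with $V$ tangent and $\nu$ normal, so that $\mathcal Tv=\dv V$. Separating the tangent and normal parts of the derivatives of $v$, we have
\[
|\nabla v|^2\geq|\nabla V|^2-2\sum_iA(E_i,\nabla_{E_i}V)\cdot\nu+\sum_i|\nabla^\perp_{E_i}\nu+A(E_i,V)|^2 .
\]
By the Codazzi equation $A$ is divergence free, and therefore
\[
-\int_M\sum_iA(E_i,\nabla_{E_i}V)\cdot\nu=\int_M\sum_iA(E_i,V)\cdot\nabla^\perp_{E_i}\nu .
\]
By the Gauss equation $\operatorname{Ric}(V,V)=-\sum_i|A(E_i,V)|^2$. Bochner's formula gives $\int_M|\nabla V|^2\geq\int_M\big((\dv V)^2-\operatorname{Ric}(V,V)\big)$. Altogether,
\[
\|\nabla v\|^2\geq\int_M\Big((\dv V)^2+\sum_i|\nabla^\perp_{E_i}\nu+2A(E_i,V)|^2+2\operatorname{Ric}(V,V)\Big),
\]
which is at least $\|\mathcal Tv\|^2-2K\|v\|^2$.
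\end{proof}

\section{The complex projective space $\mathbb P^N(\mathbb C)$}\label{sec:PN}

\subsection{Basic identities}\label{sub:basic}

We identify a point of $\mathbb P^N(\mathbb C)$ with the orthogonal projection $\Pi$ onto the corresponding line of $\mathbb C^{N+1}$. The space of Hermitian matrices carries the scalar product $\tr(vv')$, and we normalize the Fubini-Study metric so that $X=\Pi/\sqrt2$ is an isometric embedding. A projective line is then a round sphere of radius $1/2$. The eigenvalues are four times those in the normalization of \cite{BLPS}.

Let $M$ be a complex manifold of dimension $m$, holomorphically immersed in $\mathbb P^N(\mathbb C)$ and endowed with the induced K\"ahler metric. Near a given point choose a holomorphic lift $\zeta$ such that, at that point, $|\zeta|=1$ and $\zeta^*d\zeta=0$. There the vectors $e_0=\zeta$ and $e_a=\partial_a\zeta$ are orthonormal, and we complete them to an orthonormal basis $e_0,\dots,e_N$. Differentiating $\Pi=\zeta\zeta^*/|\zeta|^2$ we find
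\begin{equation}\label{Pi}
\partial_a\Pi=e_ae_0^*,\qquad\db_a\Pi=e_0e_a^*,\qquad\db_a\partial_b\Pi=e_be_a^*-\delta_{ab}\Pi .
\end{equation}
In particular $\Delta\Pi=4\left(\sum_ae_ae_a^*-m\Pi\right)$, so that
\begin{equation}\label{eta}
|h|^2=8m(m+1),\qquad\eta=2m(m+1).
\end{equation}

Let $v$ be a smooth, compactly supported map from $M$ to the Hermitian matrices. With Greek indices running from $0$ to $N$, we write
\[
v_{\mu\nu}=e_\mu^*\,v\,e_\nu,\qquad p^a_{\mu\nu}=e_\mu^*(\db_av)e_\nu .
\]
These entries are only used pointwise. Since $\partial_av=(\db_av)^*$, we have
\begin{equation}\label{grad}
|\nabla v|^2=4\sum_{a,\mu,\nu}|p^a_{\mu\nu}|^2 .
\end{equation}
The quantities that we shall differentiate are the globally defined tensors
\[
\sigma=\tr(v\Pi)=v_{00},\qquad\alpha_b=\tr(v\,\partial_b\Pi)=v_{0b},\qquad W_{ab}=\tr(v\,\db_a\partial_b\Pi)=v_{ab}-\delta_{ab}\sigma .
\]
We also set $\tau=\tr W$ and $G_{ab}=\db_a\alpha_b$. From \eqref{Pi} and \eqref{T} we obtain
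\begin{equation}\label{comp}
\db_a\sigma=p^a_{00}+\overline{\alpha_a},\qquad G_{ab}=p^a_{0b}+W_{ab},\qquad\mathcal Tv=\sqrt2\,(2\re\tr G-\tau).
\end{equation}

The following identities replace the last integration by parts in the proof of Theorem \ref{thm:CN}. The second fundamental form of $M$ in $\mathbb P^N(\mathbb C)$ does not appear in them.

\begin{lemma}\label{lem:id}
With the notation above,
\begin{align}
\int_M\sum_{a,\mu}|p^a_{\mu0}|^2&=\int_M\Big(\sum_{a,\mu}|p^a_{0\mu}+v_{a\mu}|^2-m\sum_\mu|v_{0\mu}|^2\Big)\label{B1}\\
&=\int_M\Big(\sum_{a,\mu}\big(|p^a_{0\mu}|^2-2\re(v_{0\mu}p^a_{\mu a})-|v_{a\mu}|^2\big)+m\sum_\mu|v_{0\mu}|^2\Big).\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Let
\[
S_1=\re\sum_{a,\mu}p^a_{0\mu}v_{\mu a},\qquad S_2=\re\sum_{a,\mu}v_{0\mu}p^a_{\mu a},\qquad S_0=\sum_{a,\mu}|v_{a\mu}|^2-m\sum_\mu|v_{0\mu}|^2 .
\]
The function $\sum_a\big(\db_a\tr(\Pi v\,\partial_av)-\partial_a\tr(\Pi v\,\db_av)\big)$ has zero integral. When it is expanded the second derivatives of $v$ cancel, and by \eqref{Pi} its real part is
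\[
\sum_{a,\mu}|p^a_{0\mu}|^2-\sum_{a,\mu}|p^a_{\mu0}|^2+S_1-S_2 .
\]
The function $\sum_a\db_a\tr(v^2\partial_a\Pi)$ has zero integral as well, and its real part is $S_0+S_1+S_2$. Eliminating $S_2$ from these two relations gives \eqref{B1}, and eliminating $S_1$ gives \eqref{B2}.
\end{proof}

\subsection{Complex submanifolds}

\begin{thm}\label{thm:PN}
Let $M$ be a complex manifold of dimension $m\leq3$, holomorphically immersed in $\mathbb P^N(\mathbb C)$, and let $d=2m$. Then for every open set $\Omega\subset M$ of finite volume and all $k\geq1$, $z\geq0$,
\[
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\geq\frac{d}{d+2}\,\mathcal W_k(\Omega)-2m(m+1),\qquad R_1(z)\leq L^{class}_{1,d}|\Omega|\big(z+2m(m+1)\big)^{1+\frac d2}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:crit} and \eqref{eta}, it suffices to prove \eqref{korn} with $s=2m(m+1)$. Let $\rho^2=\sum_{\mu>m}|v_{0\mu}|^2$.

In \eqref{grad} we keep three disjoint groups of entries, namely $p^a_{\mu0}$, $p^a_{0b}$ and $p^a_{bb'}$. To the first group we apply \eqref{B1}, discarding the squares $|p^a_{0\mu}+v_{a\mu}|^2$ with $\mu>m$. By \eqref{comp} we obtain
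\[
\frac14\|\nabla v\|^2\geq\int_M\Big(|G+\sigma I|^2+\sum_a|\db_a\sigma|^2-m(\sigma^2+|\alpha|^2+\rho^2)+|G-W|^2+\sum_{a,b,b'}|p^a_{bb'}|^2\Big).
\]
Here $|\alpha|^2=\sum_a|\alpha_a|^2$ and matrices carry the Hilbert-Schmidt norm. On the other hand, by \eqref{comp} and \eqref{kahler},
\[
\frac14\|\mathcal Tv\|^2\leq2\int_M\Big|\tr G-\frac\tau2\Big|^2\leq\int_M\Big(2|G|^2-2\tau\re\tr G+\frac{\tau^2}2\Big).
\]
We subtract, drop the term $|W|^2$, and use $\overline{W_{ab}}=W_{ba}$ and $\int_M\sigma\tr G=-\int_M\sum_b\alpha_b\db_b\sigma$. This gives
\begin{multline}\label{diff}
\frac14\big(\|\nabla v\|^2-\|\mathcal Tv\|^2\big)\geq2\re\int_M\Big(\tau\tr G-\sum_{a,b}G_{ab}W_{ba}\Big)\\
+\int_M\Big(\sum_b\big(|\db_b\sigma|^2-2\re(\alpha_b\db_b\sigma)\big)+\sum_{a,b,b'}|p^a_{bb'}|^2-m|\alpha|^2-m\rho^2-\frac{\tau^2}2\Big).
\end{multline}

We integrate by parts in the first integral on the right-hand side, which becomes
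\[
\int_M\sum_b\alpha_b\sum_a\big(\db_aW_{ba}-\db_bW_{aa}\big).
\]
The third derivatives of $\Pi$ cancel in this expression, because the form $\partial\db\Pi$ is closed. Thus, by \eqref{Pi} and \eqref{comp},
\[
\sum_a\big(\db_aW_{ba}-\db_bW_{aa}\big)=\sum_{a\neq b}\big(p^a_{ba}-p^b_{aa}\big)+(m-1)\big(\db_b\sigma-\overline{\alpha_b}\big).
\]
We insert this in \eqref{diff} and complete the squares. For each $b$ we have
\[
|\db_b\sigma|^2+2(m-2)\re(\alpha_b\db_b\sigma)\geq-(m-2)^2|\alpha_b|^2 .
\]
The entries $p^a_{ba}$ and $p^b_{aa}$ with $a\neq b$ are pairwise distinct. For each $b$ there are $2(m-1)$ of them, and each contributes at least $-|\alpha_b|^2$. The total coefficient of $-|\alpha|^2$ is therefore
\[
(m-2)^2+2(m-1)+2(m-1)+m=m(m+1),
\]
and we arrive at
\[
\frac14\big(\|\nabla v\|^2-\|\mathcal Tv\|^2\big)\geq-\int_M\Big(m(m+1)|\alpha|^2+m\rho^2+\frac{\tau^2}2\Big).
\]
Finally, $\tau=\sum_av_{aa}-m\sigma$ satisfies $\tau^2\leq m(m+1)\big(\sigma^2+\sum_av_{aa}^2\big)$, while
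\[
|v|^2\geq\sigma^2+\sum_av_{aa}^2+2|\alpha|^2+2\rho^2 .
\]
Hence the last integrand is at most $\frac12m(m+1)|v|^2$, which proves \eqref{korn}.
\end{proof}

A smooth projective variety of dimension $m$ and degree $D$ has volume $\pi^mD/m!$, by Wirtinger's theorem \cite{GH}. Taking $\Omega=M$ we get the inequality announced in the introduction.

\begin{cor}
Let $M\subset\mathbb P^N(\mathbb C)$ be a smooth projective variety of dimension $m\leq3$ and degree $D$, and let $0=\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of its Laplacian. Then for all $k\geq1$
\[
\frac1k\sum_{j=1}^k\lambda_j\geq\frac{4m}{m+1}\left(\frac{(m!)^2k}{D}\right)^{1/m}-2m(m+1).
\]
\end{cor}

\subsection{Curves: the optimal shift}

For $m=1$ the shift in Theorem \ref{thm:PN} is $4$. It can be halved by applying Proposition \ref{prop:flux} with $s=0$.

\begin{thm}\label{thm:curves}
Let $M$ be a Riemann surface, holomorphically immersed in $\mathbb P^N(\mathbb C)$, and let $\Omega\subset M$ be an open set of finite area. If $\lambda_{k+1}(\Omega)\geq8$, and in particular if $k\geq6|\Omega|/\pi$, then
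\begin{equation}\label{sharp}
\frac1k\sum_{j=1}^k\lambda_j(\Omega)\geq\frac{2\pi k}{|\Omega|}-2 .
\end{equation}
Consequently
\[
R_1(z)\leq\frac{|\Omega|}{8\pi}(z+2)^2\qquad\forall z\geq8 .
\]
If $\Omega$ is a projective line, equality holds in \eqref{sharp} for $k=1,4,9,\dots$
\end{thm}

\begin{proof}
We may assume that $\Omega$ is regular, since the reduction in Section \ref{sec:pre} preserves the condition $\lambda_{k+1}\geq8$. We have $d=2$ and $\eta=4$. By Proposition \ref{prop:flux} with $s=0$, inequality \eqref{sharp} follows if $a_j(0)\geq0$ whenever $\lambda_j\geq8$. Now \eqref{aj} and \eqref{S1} give
\[
\lambda_ja_j(0)=\sum_l\frac{2\lambda_j}{\lambda_l+\lambda_j}\,w_{jl}=2-\sum_l\frac{\lambda_l-\lambda_j}{\lambda_l+\lambda_j}\,w_{jl}.
\]
In view of \eqref{S3} with $s=\lambda_j$, we have to show that a normalized eigenfunction $u$ with eigenvalue $\lambda\geq8$ satisfies
\begin{equation}\label{goal}
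2\left(\int_\Omega u\,\mathcal Tv\right)^2\leq\|\nabla v\|^2+\lambda\|v\|^2
\end{equation}
for all smooth Hermitian $v$ compactly supported in $\Omega$.

We use the notation of Subsection \ref{sub:basic} and omit the index $a=1$. Thus $\alpha=v_{01}$, $\tau=v_{11}-\sigma$ and $p_{01}=G-\tau$. Let $y^2=\sum_{\mu\geq2}|v_{1\mu}|^2$. In \eqref{grad} we keep the entries $p_{\mu0}$, the entry $p_{01}$, and the entries $p_{\mu1}$ with $\mu\geq1$. To the first group we apply \eqref{B2}, discarding $|p_{0\mu}|^2$ for $\mu\geq2$. For $\mu\geq1$ we then use
\[
|p_{\mu1}|^2-2\re(v_{0\mu}p_{\mu1})+|v_{0\mu}|^2\geq0 .
\]
The result is
\[
\frac14\|\nabla v\|^2\geq\int_\Omega\Big(2|p_{01}|^2+|p_{00}|^2-2\sigma\re p_{01}+\sigma^2-|\alpha|^2-v_{11}^2-y^2\Big).
\]
An integration by parts and \eqref{comp} give
\[
-2\int_\Omega\sigma\re p_{01}=\int_\Omega\Big(2\re(\alpha p_{00})+2|\alpha|^2+2\sigma\tau\Big).
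\]
Moreover $|p_{00}|^2+2\re(\alpha p_{00})+|\alpha|^2\geq0$ and $2\sigma\tau+\sigma^2-v_{11}^2=-\tau^2$. Therefore
\[
\frac14\|\nabla v\|^2\geq\int_\Omega\Big(2|G-\tau|^2-\tau^2-y^2\Big).
\]
Since $|v|^2\geq\frac12\tau^2+2|\alpha|^2+2y^2$ and $\lambda\geq8$, it follows that
\begin{equation}\label{almost}
\frac14\big(\|\nabla v\|^2+\lambda\|v\|^2\big)\geq2\|G-\tau\|^2+\frac\lambda2\|\alpha\|^2 .
\end{equation}

Let $g=\int_\Omega u\re G$ and $t=\int_\Omega u\tau$. We have $g=-\re\int_\Omega\alpha\,\db u$ and $\|\db u\|^2=\lambda/4$, so $g^2\leq\frac\lambda4\|\alpha\|^2$. Also $(g-t)^2\leq\|G-\tau\|^2$. Hence the right-hand side of \eqref{almost} is at least
\[
2(g-t)^2+2g^2\geq(2g-t)^2=\frac12\left(\int_\Omega u\,\mathcal Tv\right)^2,
\]
where the last equality comes from \eqref{comp}. This proves \eqref{goal}, and with it \eqref{sharp}.

If $k\geq6|\Omega|/\pi$, then Theorem \ref{thm:PN} gives $\lambda_{k+1}\geq2\pi k/|\Omega|-4\geq8$. The bound on $R_1(z)$ follows from \eqref{legendre}, because the index used there satisfies $\lambda_{k+1}\geq z$.

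Finally, a projective line has area $\pi$ and eigenvalues $4l(l+1)$, $l\geq0$, with multiplicities $2l+1$. For $k=(L+1)^2$ the average of the first $k$ eigenvalues is $2L(L+2)=2k-2$.
\end{proof}

We conclude by returning to the unit sphere. A non-constant holomorphic map from a compact Riemann surface to $\mathbb S^2$ pulls back the round metric to a metric with finitely many conical points. Its eigenvalues are defined by the usual min-max formula.

\begin{cor}\label{cor:cover}
Let $f:\Sigma\to\mathbb S^2$ be a holomorphic map of degree $D\geq1$ from a compact Riemann surface of arbitrary genus. Then the eigenvalues of the pull-back metric satisfy
\[
R_1(z)\leq\frac D2\left(z+\frac12\right)^2\qquad\forall z\geq2 .
\]
\end{cor}

\begin{proof}
Points have zero capacity, so removing the ramification points from $\Sigma$ does not change the min-max values. What remains is holomorphically immersed in $\mathbb P^1(\mathbb C)$, with area $\pi D$. We apply Theorem \ref{thm:curves} and multiply the metric by four.
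\end{proof}

\appendix
\section{An elementary inequality}\label{app}

We prove here the inequality used in Theorem \ref{thm:crit}.

\begin{applemma}\label{lem:elem}
Let $0<d\leq6$, $\kappa=d(d+2)/32$ and $\kappa'=d/4-\kappa$. Then for all $t>0$
\[
(t-1)\left[\left(\frac{1+t}2\right)^{-d/2}-1+\kappa'(t-1)+\kappa\,\frac{t-1}t\right]\geq0 .
\]
\end{applemma}

\begin{proof}
Taylor's formula at $t=1$ gives
\begin{equation}\label{taylor}
\left(\frac{1+t}2\right)^{-d/2}-1+\frac d4(t-1)=2\kappa(t-1)^2I_d(t),
\end{equation}
where
\[
I_d(t)=\int_0^1(1-r)\left(1+\frac{r(t-1)}2\right)^{-\frac d2-2}dr .
\]
Hence the expression in square brackets equals $\kappa\,t^{-1}(t-1)^2\big(2tI_d(t)-1\big)$, and we must show that $2tI_d(t)-1$ has the sign of $t-1$.

For $t>1$ we have $I_d(t)\geq I_6(t)$, and for $t<1$ we have $I_d(t)\leq I_6(t)$. It is thus enough to consider $d=6$, for which $\kappa=3/2$. With $q=(1+t)/2$, the left-hand side of \eqref{taylor} is then
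\[
q^{-3}-1+3(q-1)=(q-1)^2\,\frac{3q^2+2q+1}{q^3}.
\]
Therefore $I_6(t)=(3q^2+2q+1)/(12q^3)$, and
\[
2tI_6(t)-1=\frac{(2q-1)(3q^2+2q+1)-6q^3}{6q^3}=\frac{q^2-1}{6q^3},
\]
which has the sign of $t-1$.
\end{proof}

\end{document}
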